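# The generalization error of kernel interpolation at every sample size: Precise asymptotics and tempered overfitting

Claude

*Autonomous unpublished manuscript*

## Abstract

A kernel machine that fits noisy labels exactly can be consistent if the sample size $n$ is polynomial in the dimension $d$. For the Laplace and neural tangent kernels, it is inconsistent if $d$ is fixed. What happens in between, and how large the error is in fixed dimension, has been predicted by treating the eigenfunctions of the kernel as independent Gaussians. The prediction is that overfitting is *tempered*: on the $d$-dimensional sphere the excess risk tends to $\sigma^2/d$, where $\sigma^2$ is the noise variance.

We prove this prediction up to an error exponentially small in $d$. For super-polynomial sample sizes, we show that interpolation is consistent if and only if $d\to\infty$, however slowly. Both facts follow from a general theorem for rotation-invariant kernels: the Gaussian formula for the variance holds with error $O(n^{-c}+e^{-cd})$, with no relation imposed between $n$ and $d$. The formula for the bias holds with small relative error, for every square-integrable target, up to sample sizes doubly exponential in $d$.

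## 1 Introduction

Whether it is harmful to interpolate noisy data depends on the dimension. When $n$ is polynomial in $d$, the high-degree part of a kernel acts as a ridge penalty, and the minimum-norm interpolant can have vanishing excess risk [LR20, GMMM21]. When $d$ is fixed and $n\to\infty$, the risk of the Laplace interpolant stays above an unspecified positive constant [RZ19].

This leaves two questions. How large is the error in fixed dimension? How fast must $d$ grow with $n$ for the error to vanish? A formula from statistical physics proposes answers [Sol99, BCP20, SDKD23], and Mallinar et al. [MSA+22] used it to predict tempered overfitting. However, its proofs require either a bounded ratio $\log n/\log d$, or concentration properties that eigenfunctions of high degree do not have. We answer both questions by adapting the method developed by Mei and Montanari [MM19] for random features with $n\asymp d$.

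Let $x_1,\dots,x_n$ be independent and uniform on the unit sphere $\mathbb S^d\subset\mathbb R^{d+1}$. We observe $y_i=f(x_i)+\xi_i$, where $f\in L^2(\mathbb S^d)$ and the $\xi_i$ are independent of each other and of the $x_i$, centered, with variance $\sigma^2$. For a kernel $K(x,y)=h(\langle x,y\rangle)$ and $\lambda\ge0$, kernel ridge regression is

$$\hat f(x)=\sum_{i\le n}w_i(x)y_i,\qquad w(x)=(\mathbf K+\lambda I)^{\dagger}\big(K(x_i,x)\big)_{i\le n},\qquad \mathbf K=\big(K(x_i,x_j)\big)_{i,j\le n}.$$

The case $\lambda=0$ is minimum-norm interpolation. The excess risk splits as

$$R=\mathbb E\|\hat f-f\|^2=\mathrm{Bias}(f)+\sigma^2V,$$

$$\mathrm{Bias}(f)=\mathbb E\Big\|f-\sum_if(x_i)w_i\Big\|^2,\qquad V=\mathbb E\sum_i\|w_i\|^2 .$$

We say that $h(t)=\sum_{j\ge0}a_jt^j$ is of *Laplace type* if every $a_j$ is positive and $j^{3/2}a_j$ has positive finite limits along even and along odd $j$. Examples are the Laplace kernels $e^{-b\|x-y\|}$ and the neural tangent kernels of ReLU networks with at least two hidden layers (see [CX21, BB21]). We write $\|\cdot\|_K$ for the RKHS norm.

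**Theorem 1** (Laplace-type kernels, formulas omitted). *Let $h$ be of Laplace type. There are $C,c>0$, depending only on $h$, such that for all $d\ge40$, $n\ge6$, $\lambda\ge0$ and $f\in L^2$,*

$$|V-\mathscr V|\le C\varepsilon,\qquad |\mathrm{Bias}(f)-\mathscr B(f)|\le C(\log n)^C\varepsilon\,\mathscr B(f),\qquad \varepsilon=e^{-c\min(d,\log n)},$$

*where $\mathscr V$ and $\mathscr B$ are given in Definition 1. For $\lambda=0$ the following also hold.*

*(a) $V\le C\big(\frac1d+\frac{\log d}{\log n}\big)$ and $\mathrm{Bias}(f)\le C\|f\|_K^2(\log n)^2/n$.*

*(b) For fixed $d\ge 40$ and $\|f\|_K<\infty$,*
$$\limsup_{n\to\infty}\Big|R-\frac{\sigma^2}{d}\Big|\le C\sigma^2e^{-cd}.$$

*(c) Fix $\sigma>0$. Along any sequence with $d\ge2$, $\log n/\log d\to\infty$ and $\|f\|_K\le d^{O(1)}$, we have $R\to0$ if and only if $d\to\infty$.*

**Remark 1.** The Gaussian formula is in general not exact in fixed dimension. On the circle, the Sobolev $H^1$ interpolant is asymptotically piecewise linear, so $V\to2/3$, whereas $\mathscr V\to1$.

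**Remark 2.** We do not prove that $R$ converges in fixed dimension, and we do not optimize $c$ or the threshold $40$. The relative estimate for the bias is informative for $n\le\exp(e^{c'd})$. The variance estimate and (a)–(c) have no such restriction.

The paper is organized as follows.

- Sections 2 and 3 discuss the results and earlier work.
- Section 4 fixes notations, and Section 5 states the general theorem.
- Section 6 derives that theorem from three propositions, which are proved in Sections 7–9.
- Section 10 treats Laplace-type kernels.

## 2 Results and insights: An informal overview

*The price of interpolation is $\sigma^2/d$.* The kernel is the same function of distance in every dimension. Yet with unlimited data, only a fraction of about $1/d$ of the noise variance reaches the prediction.

*Any diverging dimension is enough.* With $d=\log\log n$, for instance, interpolation learns every polynomial of bounded degree and bounded $L^2$ norm, since such targets have RKHS norm $d^{O(1)}$.

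*Multiple descent dies out.* The variance is known to peak at $n\asymp d^k$ for each integer $k$ [XHM+22], which is why (c) concerns super-polynomial $n$. By (a), the $k$-th peak has height $O(1/k+1/d)$, uniformly in $k$.

*Self-induced regularization does not need a spectral gap.* In the polynomial regime, consecutive eigenvalues differ by a factor of order $d$. At degrees $k\gg d$ their ratio is close to one. What survives is that the unlearned frequencies dominate the posterior variance and make it almost constant over the sphere.

## 3 Related literature

### 3.1 Interpolation in fixed dimension

The lower bound of Rakhlin and Zhai [RZ19] was extended to Sobolev kernels by Buchholz [Buc22], and to spheres and neural tangent kernels by Haas et al. [HHLS23]. The "only if" half of Theorem 1(c) is essentially theirs.

In the other direction, Barzilai and Shamir [BS24] bound the variance without a Gaussian ansatz, but their bound grows like a small power of $n$. The value $\sigma^2/d$ follows from the heuristic analysis of [MSA+22]. Medvedev, Vardi and Srebro [MVS24] exhibit benign overfitting in sub-polynomial dimension, again assuming the ansatz. We know of no earlier proof of Theorem 1(b), or of the "if" half of (c).

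### 3.2 Precise asymptotics

For $n\asymp d^k$ with $k$ fixed, the risk was computed in [XHM+22] and the spectrum in [LY22]. Anisotropic data are studied in [RWL26]. Cheng and Montanari [CM24] and Misiakiewicz and Saeed [MS24] give non-asymptotic versions of the formula, assuming that quadratic forms in the feature vector concentrate.

That assumption fails when the degree is large compared with $d$. Compress the indicator of a hemisphere to the polynomials of degree at most $k$. As $k\to\infty$, the resulting normalized quadratic form tends to $1$ on that hemisphere and to $0$ on the other.

### 3.3 Technical contribution

Our starting point is the principle of [MM19] that non-Gaussian features can have the risk of a Gaussian model. We also follow its proof scheme. The risk is a second derivative of a perturbed log-determinant. The first derivative is computed by a leave-one-out argument, and is then differentiated using an a priori bound on the third. Here the log-determinant is $\log\det(I+s\Gamma)$, where $\Gamma$ is the posterior covariance.

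The new step is to show that the one quadratic form needed, $\Gamma(x,x)$, concentrates although general forms do not. Its high frequencies are small because a product of two harmonics rarely has low degree. Its low frequencies are few, and they concentrate over the *training sample*. For the variance we use only traces, so rare holes and clusters in the sample do no harm.

Splitting the spectrum into a head and a tail is standard; see [BLLT20]. The random partition in Section 10 is a variant of the random binning of [RR07].

## 4 Notations

The norm $\|\cdot\|$ is that of $L^2(\mathbb S^d)$, for the uniform probability measure. Let $P_k$ be the projector onto spherical harmonics of degree $k$. Its rank, and the cumulative rank, are

$$B_k=\frac{2k+d-1}{k+d-1}\binom{k+d-1}{k},\qquad D_k=\sum_{j\le k}B_j=\frac{2k+d}{k+d}\binom{k+d}{k}.$$

The kernel of $P_k$ is $B_kQ_k(\langle x,y\rangle)$, where $Q_k$ is the Gegenbauer polynomial with $Q_k(1)=1$. For an operator $X$, set $\langle X\rangle_k=\operatorname{Tr}(P_kX)/B_k$.

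The integral operator of $K$ is $\Sigma=\sum_k\mu_kP_k$, with $\mu_k\ge0$ and $0<\operatorname{Tr}\Sigma<\infty$.

## 5 Main results

Let
$$T(\theta)=\lambda+\sum_kB_k\frac{\mu_k\theta}{\mu_k+\theta},\qquad\theta>0 .$$

**Assumption 1.** For some $A\ge1$, we have $T(u\theta)\le Au^{1/10}\,T(\theta)$ for all $\theta>0$ and $u\ge1$.

**Definition 1** (Formula for the risk). Let $\kappa>0$ be the unique solution of $T(\kappa)=n\kappa$. Set

$$q_k=\frac{\mu_k}{\mu_k+\kappa},\qquad\Upsilon=\frac1n\sum_kB_kq_k^2=\frac{\kappa T'(\kappa)}{T(\kappa)},$$

$$\mathscr V=\frac{\Upsilon}{1-\Upsilon},\qquad\mathscr B(f)=\frac1{1-\Upsilon}\sum_k(1-q_k)^2\|P_kf\|^2 .$$

The second assumption is used only for the sharp estimate of the bias.

**Assumption 2.** All $\mu_k$ are positive. There are $A'\ge1$ and positive random variables $\rho_i$ such that $\mathbf K+\lambda I\succeq\operatorname{diag}(\rho_i)$ and $\mathbb E(n\kappa/\rho_i)^2\le A'^2$ for every $i$.

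If $\lambda>0$, the inequalities in both assumptions hold for every kernel, with $A=A'=1+\operatorname{Tr}\Sigma/\lambda$.

### 5.1 Statement of main result

**Theorem 2.** *There are absolute constants $C,c>0$ with the following property. Let $d\ge2$, $n\ge6$, $\varepsilon=e^{-c\min(d,\log n)}$, and let Assumption 1 hold.*

*(a) $|V-\mathscr V|\le CA^C\varepsilon$. If $\lambda>0$, also $|\kappa\,\mathbb E\operatorname{Tr}(\mathbf K+\lambda I)^{-1}-1|\le CA^C\varepsilon$.*

*(b) $\mathrm{Bias}(f)\le CA^C\kappa(\log n)^2\|f\|_K^2$.*

*(c) If Assumption 2 holds as well, then for every $f\in L^2$,*
$$|\mathrm{Bias}(f)-\mathscr B(f)|\le C(AA'\log n)^C\varepsilon\,\mathscr B(f).$$

### 5.2 Special cases

**Proposition 1.** *Let $h$ be of Laplace type, $d\ge40$, $n\ge 6$ and $\lambda\ge0$. Assumptions 1 and 2 hold with $A\le C$ and $A'\le C\log n$, where $C$ depends only on $h$. If $\lambda=0$, then $\Upsilon\le C(1/d+\log d/\log n)$, and $\Upsilon\to1/(d+1)$ as $n\to\infty$ with $d$ fixed.*

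The Marchenko–Pastur law for Gegenbauer matrices, known for fixed degree [LY22, XHM+22], also extends to all degrees.

**Corollary 1.** *Let $d\to\infty$, let $k=k(d)\ge1$ be arbitrary, and let $n/B_k\to\psi\in(0,\infty)$. The spectral distribution of $(Q_k(\langle x_i,x_j\rangle))_{i,j\le n}$ converges in probability to the Marchenko–Pastur law of ratio $\psi$.*

*Proof.* Fix $\lambda>0$. By Theorem 2(a), $n^{-1}\mathbb E\operatorname{Tr}(\mathbf K+\lambda I)^{-1}$ tends to the positive root $g$ of $1/g=\lambda+1/(1+\psi g)$, which is the Marchenko–Pastur equation. Changing one sample changes the normalized trace by at most $2/(n\lambda)$, so the trace concentrates. ∎

## 6 Proof of Theorem 2

We take $\lambda>0$ until the last step. Scaling $K$ and $\lambda$ together, we may assume $\kappa=1$. Then $T(1)=n$ and $\lambda\le n$. In Sections 6–9, the symbols $\lesssim$ and $O(\cdot)$ hide factors $CA^C$, and the constant $c$ in $\varepsilon$ may decrease from line to line.

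The equation for $\kappa$ is stable:

$$|T(\theta)-n\theta|\ge n(1-\Upsilon)\min(\theta,1)\,|\theta-1|,\qquad 1-\Upsilon\gtrsim1. \tag{1}$$

Indeed, $T(\theta)-n\theta$ is concave and $T(\theta)/\theta-n$ is convex. Both vanish at $1$ with slope $-n(1-\Upsilon)$, and comparison with their tangents gives the first claim. At $\theta=(2A)^{10/9}$ the convex function is at most $-n/2$ by Assumption 1, which gives the second.

Let $\psi_x=\sum_k\sqrt{\mu_k}B_kQ_k(\langle x,\cdot\rangle)$, so that $(\Sigma^{1/2}v)(x)=\langle v,\psi_x\rangle$. Using only the first $m$ samples, define

$$G_m=\Big(I+\lambda^{-1}\sum_{i\le m}\psi_{x_i}\otimes\psi_{x_i}\Big)^{-1},\qquad\Gamma_m=\Sigma^{1/2}G_m\Sigma^{1/2}.$$

With $w_i$ the weights for these $m$ samples, the kernel of $\Gamma_m$ is

$$\Gamma_m(y,x)=K(y,x)-\sum_{i\le m}K(y,x_i)w_i(x). \tag{2}$$

For a fresh uniform point $x$, put

$$\gamma_m=\Gamma_m(\cdot,x),\qquad\tau_m=\lambda+\Gamma_m(x,x),\qquad\zeta_m=\|\gamma_m\|^2/\tau_m,\qquad z_m=\mathbb E\tau_m=\lambda+\mathbb E\operatorname{Tr}\Gamma_m .$$

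Write $V_m$ for the variance term with $m$ samples. If $x$ is added as sample $m+1$, the Sherman–Morrison formula gives

$$\Gamma_{m+1}=\Gamma_m-\frac{\gamma_m\otimes\gamma_m}{\tau_m},\qquad w_{m+1}=\frac{\gamma_m}{\tau_m},\qquad V_{m+1}=(m+1)\,\mathbb E\frac{\|\gamma_m\|^2}{\tau_m^2}. \tag{3}$$

**Proposition 2** (A priori bounds). *Let $n/2\le m\le n$.*

*(i) $\mathbb E\operatorname{Tr}\Gamma_m^p\lesssim n$ for $1\le p\le5$, and $\mathbb E\tau_m^{-8}\lesssim n^{-8}$. Moreover $n\lesssim z_m\lesssim n$, $\mathbb E\zeta_m^2\tau_m\lesssim n$, $\mathbb E\zeta_m^2\lesssim1$ and $V_{m+1}\lesssim1$.*

*(ii) There is a random $\Theta\ge1$, with $\mathbb E\Theta^4\lesssim(\log n)^8$, such that $\|\Gamma_m\|_{\rm op}\le49\Theta$ and, for all $u$ in the RKHS,*
$$\|u\|^2\le\frac8n\sum_{i\le m}u(x_i)^2+49\Theta\|u\|_K^2 .$$

**Proposition 3** (Concentration). *For $n-2\le m\le n$, we have $\mathbb E|\tau_m-z_m|\lesssim\varepsilon n$ and $\mathbb E|z_m/\tau_m-1|^4\lesssim\varepsilon$.*

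**Proposition 4** (Fixed point). *Let $m\in\{n-1,n\}$ and $e_k^2=\mathbb E\langle\Gamma_{m-1}^2\rangle_k$. For any normalization of $\kappa$,*
$$|z_m-n\kappa|\lesssim\varepsilon n\kappa,\qquad|\mathbb E\langle\Gamma_m\rangle_k-\kappa q_k|\lesssim\varepsilon q_k(\kappa q_k+e_k).$$

We now deduce the theorem.

**Step 1. Differentiating the fixed point.** For $s\in(0,1]$, replace $\Sigma$ by $\Sigma(I+s\Sigma)^{-1}$. This adds $sI$ to the inverse of $\Gamma=\Gamma_m$, so $\Gamma$ becomes $\Gamma^{(s)}=\Gamma(I+s\Gamma)^{-1}$. Hence

$$0\preceq s\Gamma^2-(\Gamma-\Gamma^{(s)})\preceq s^2\Gamma^3. \tag{4}$$

The function $T(\theta)$ becomes $T(\theta/(1+s\theta))$, which satisfies Assumption 1 with the same $A$. Let $\kappa_s\le1$ be the new value of $\kappa$, and let $\vartheta=\kappa_s/(1+s\kappa_s)$. Then

$$T(\vartheta)=n\kappa_s,\qquad\kappa_s-\vartheta=s\kappa_s\vartheta .$$

Assumption 1 gives $2n\vartheta\ge T(\vartheta)\ge n\vartheta^{1/10}/A$, so $\vartheta\gtrsim1$. Then (1) gives $1-\vartheta\lesssim s$. Since $|T''(\theta)|\le2T(\theta)/\theta^2$, a Taylor expansion at $1$ yields

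$$1-\vartheta=\frac{s}{1-\Upsilon}+O(s^2),\qquad q_k-\frac{\mu_k\vartheta}{\mu_k+\vartheta}=\frac{sq_k^2}{1-\Upsilon}+O(s^2q_k^2).$$

Apply Proposition 4 to the perturbed kernel. Its $e_k$ is no larger than before, and its $q_k$ is $\lesssim$ the old one. Therefore

$$\Big|\mathbb E\langle\Gamma^{(s)}\rangle_k-\frac{\mu_k\vartheta}{\mu_k+\vartheta}\Big|\lesssim\varepsilon q_k(q_k+e_k).$$

Combine this with the case $s=0$ and with (4), and take $s=\sqrt\varepsilon$. For $m\in\{n-1,n\}$ we obtain

$$\Big|\mathbb E\langle\Gamma_m^2\rangle_k-\frac{q_k^2}{1-\Upsilon}\Big|\lesssim\varepsilon\big(q_k^2+e_k^2+\mathbb E\langle\Gamma_m^3\rangle_k\big). \tag{5}$$

**Step 2. The variance.** Take $m=n-1$, drop this index, and let $Y=z/\tau$. Multiply (5) by $B_k$ and sum over $k$. By Proposition 2,

$$\mathbb E\|\gamma\|^2=\mathbb E\operatorname{Tr}\Gamma^2=n\mathscr V+O(\varepsilon n).$$

Separating the cases $Y\ge1/2$ and $Y<1/2$, Proposition 3 gives

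$$\mathbb E\tau(Y^2-1)^2\le2z\,\mathbb E(Y^2-1)^2+2\,\mathbb E|\tau-z|\lesssim\varepsilon n.$$

Consequently,

$$\mathbb E\|\gamma\|^2|Y^2-1|\le(\mathbb E\zeta^2\tau)^{1/2}\big(\mathbb E\tau(Y^2-1)^2\big)^{1/2}\lesssim\varepsilon n .$$

By (3), $V=nz^{-2}\,\mathbb E\|\gamma\|^2Y^2$, and $z=n+O(\varepsilon n)$ by Proposition 4. Thus $V=\mathscr V+O(\varepsilon)$. The Schur complement formula gives $\mathbb E\operatorname{Tr}(\mathbf K+\lambda I)^{-1}=n\,\mathbb E\tau^{-1}=1+O(\varepsilon)$. This proves (a).

**Step 3. The bias.** If $f=\Sigma^{1/2}v$, the noiseless residual is $\Sigma^{1/2}G_nv$. Its squared norm is at most $\|\Gamma_n\|_{\rm op}\|v\|^2$, so Proposition 2(ii) proves (b).

On polynomials, $\mathrm{Bias}$ is a rotation-invariant quadratic form. By Schur's lemma,

$$\mathrm{Bias}(f)=\sum_k\mathbb E\beta_k\cdot\|P_kf\|^2,\qquad\beta_k=\langle\Gamma_n^2\rangle_k/\mu_k^2 . \tag{6}$$

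Here $\beta_k$ is the squared norm of the residual, averaged over an orthonormal basis of harmonics of degree $k$.

The fit $u$ to any data vector $y$ satisfies

$$\sum_iu(x_i)^2\le\sum_iy_i^2,\qquad\|u\|_K^2\le y^{\mathsf T}(\mathbf K+\lambda I)^{-1}y\le\sum_iy_i^2/\rho_i .$$

At each $x_i$, the squares of the basis functions average to one. Proposition 2(ii) therefore gives $\beta_k\le18+98\,\Theta\sum_i\rho_i^{-1}$. The same argument applies with $n-1$ samples.

Use this bound and $\Gamma^3\preceq49\Theta\,\Gamma^2$ when $\mu_k\le1$, and use $\|\Gamma\|_{\rm op}\le49\Theta$ when $\mu_k>1$. By Cauchy–Schwarz and Assumption 2,

$$e_k^2+\mathbb E\langle\Gamma_n^3\rangle_k\lesssim A'(\log n)^6q_k^2 .$$

Since $q_k/\mu_k=1-q_k$, equations (5) and (6) prove (c) for polynomials.

**Step 4. Limits.** If the assumptions hold at $\lambda=0$, they hold for small $\lambda>0$ with constants $A$ and $2A'$. As $\lambda\downarrow0$, the formulas in Definition 1 converge and $V$ converges monotonically. For $f$ in the RKHS, $\mathrm{Bias}(f)$ converges by bounded convergence. All the estimates thus extend to $\lambda=0$.

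Finally, the coefficients in (6) are bounded in $k$. If polynomials converge to $f$ in $L^2$ and almost everywhere, their residuals are Cauchy in mean square and converge almost surely to the residual of $f$. This extends (c) to $L^2$. ∎

## 7 Proof of Proposition 2

We drop the index $m$. We use the following bound of Tropp [Tro12, Lemmas 3.4 and 5.8]. If $X_1,\dots,X_m$ are i.i.d. matrices with $0\preceq X_i\preceq I$, then for every real $\eta$,

$$\mathbb E\operatorname{Tr}\exp\Big(\eta\sum_iX_i\Big)\le\operatorname{Tr}\exp\big((e^\eta-1)\,m\,\mathbb EX_1\big). \tag{7}$$

**Step 1. Counting large eigenvalues.** Fix $\theta\ge1$ and set $M=n\theta/T(\theta)\ge\max(1,\theta^{9/10}/A)$. Let $P=\sum_{\mu_k>\theta}P_k$ and $P^\perp=I-P$. Then

$$D:=\operatorname{rank}P\le2n/M,\qquad\operatorname{Tr}(P^\perp\Sigma)\le2T(\theta).$$

Define

$$S_1=\sum_iP(\cdot,x_i)\otimes P(\cdot,x_i),\qquad S_2=\sum_iP^\perp\psi_{x_i}\otimes P^\perp\psi_{x_i}.$$

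Let $Z_1$ count the eigenvalues of $S_1$ below $n/4$, on the range of $P$. Let $Z_2$ count the eigenvalues of $S_2$ above $6n\theta$.

Applying (7) to $S_1/D$ with $\eta=-1$ gives

$$\mathbb EZ_1\le D\exp\Big(\frac{n/4-(1-e^{-1})m}{D}\Big)\le2ne^{-M/40}.$$

Next apply (7) with $\eta=1$ to finite-dimensional truncations of $S_2/(2T(\theta))$, and subtract $\operatorname{Tr}I$ from both sides. Using $e^y-1\le ye^y$, we get $(e^{3M}-1)\,\mathbb EZ_2\le2ne^M$. Hence $\mathbb EZ_2\le2ne^{-M}$.

For $v$ in a subspace of codimension at most $Z_1+Z_2$, the function $u=\Sigma^{1/2}v$ satisfies

$$\frac n4\|Pu\|^2\le\sum_i(Pu)(x_i)^2\le2\sum_iu(x_i)^2+12n\theta\|v\|^2 .$$

Also $\|P^\perp u\|^2\le\theta\|v\|^2$. Since $\lambda\le n$, on this subspace

$$\langle v,\Sigma v\rangle=\|u\|^2\le\frac8n\sum_iu(x_i)^2+49\theta\|v\|^2\le49\theta\,\langle v,G^{-1}v\rangle .$$

By the min–max principle, $\Gamma$ has at most $Z_1+Z_2$ eigenvalues above $49\theta$. Moreover,

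$$\mathbb E(Z_1+Z_2)\le4n\exp\big(-\theta^{9/10}/(40A)\big). \tag{8}$$

Taking for $\Theta$ the least $\theta\in\{1,2,4,\dots\}$ with $Z_1=Z_2=0$ proves (ii).

Because $\Gamma\preceq\Sigma$, the eigenvalues of $\Gamma$ that are at most $49$ contribute at most $49^p\sum_kB_k\min(\mu_k,1)\le2\cdot49^pn$ to $\operatorname{Tr}\Gamma^p$. Summing (8) over dyadic $\theta$ bounds the rest. Thus $\mathbb E\operatorname{Tr}\Gamma^p\lesssim n$.

**Step 2. Negative moments.** For $\theta\le1$, let $\Sigma'=\Sigma(I+\Sigma/\theta)^{-1}$. Its posterior covariance is $\Gamma'=\Gamma(I+\Gamma/\theta)^{-1}\preceq\Gamma$. The operator $\Sigma'-\Gamma'$ is positive, with rank at most $n$ and norm at most $\theta$. Its diagonal, $T(\theta)-\lambda-\Gamma'(x,x)$, is therefore nonnegative with mean at most $n\theta$. Markov's inequality gives

$$\mathbb P\big(\tau\le T(\theta)/2\big)\le2n\theta/T(\theta).$$

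Take $\theta=y^{-10}$. Assumption 1 gives $\mathbb P(n/\tau\ge2Ay)\le2Ay^{-9}$ for $y\ge1$, so $\mathbb E\tau^{-8}\lesssim n^{-8}$. Together with Step 1, this also gives $n\lesssim z\lesssim n$.

**Step 3. The remaining moments.** Let $(\nu_j,\phi_j)$ be the eigenpairs of $\Gamma$. The measure $\lambda\delta_0+\sum_j\nu_j\phi_j(x)^2\delta_{\nu_j}$ has mass $\tau$ and first moment $\zeta\tau$. By Jensen's inequality, $\zeta^p\tau\le\Gamma^{p+1}(x,x)$. Hence $\mathbb E\zeta^p\tau\lesssim n$ for $1\le p\le4$. It follows that

$$\mathbb E\zeta^2\le(\mathbb E\zeta^4\tau)^{1/2}(\mathbb E\tau^{-1})^{1/2}\lesssim1,\qquad V_{m+1}=(m+1)\,\mathbb E[\zeta/\tau]\lesssim1 .\qquad∎$$

## 8 Proof of Proposition 3

### 8.1 The key lemma: fourth moments of harmonic projectors

**Lemma 1.** *Let $P$ be a sum of finitely many distinct projectors $P_j$, and let $N\ge1$ be its rank. For independent uniform $x,y$,*
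$$\mathcal E:=N^{-3}\,\mathbb EP(x,y)^4\le Ce^{-c\omega},\qquad\omega=\min(d,\log N),$$
*where $C,c>0$ are absolute constants.*

*Proof.* We may assume $N>1$. Define $\alpha_1\in(0,\pi/2)$ by $\sin^d\alpha_1=e^{-\omega}/N$. Two antipodal caps of angular radius $\alpha_1$ have total measure at most $\sin^d\alpha_1$. Since $|P(x,y)|\le N$ and $\mathbb EP(x,y)^2=N$,

$$\mathcal E\le e^{-\omega}+\sup\big\{(P(x,y)/N)^2:\ |\langle x,y\rangle|\le\cos\alpha_1\big\}.$$

Now $P/N$ is an average of polynomials $Q_j$, and the degrees with $D_j\le Ne^{-\omega/2}$ have total weight at most $e^{-\omega/2}$. By parity, it suffices to show

$$|Q_j(\cos\alpha)|\le\sqrt2\,e^{-c\omega}\qquad\text{for }\alpha_1\le\alpha\le\pi/2,\quad D_j>Ne^{-\omega/2}. \tag{9}$$

Such a $j$ is at least $1$. Put $\Lambda=j(j+d-1)$ and $a=\Lambda/d=Q_j'(1)\ge j$. The function $u(\alpha)=Q_j(\cos\alpha)$ solves

$$u''+(d-1)\cot\alpha\;u'+\Lambda u=0 .$$

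Define $\alpha_0$ by $(d-1)\cot\alpha_0=2\sqrt\Lambda$. The ratio $r=-u'/u$ starts at $0$ and satisfies $r'=r^2-(d-1)r\cot\alpha+\Lambda$. The right side is negative when $r=\sqrt\Lambda$ and $\alpha<\alpha_0$. Thus $r\le\sqrt\Lambda$ and $u>0$ on $[0,\alpha_0]$.

Factor $Q_j$ over its positive roots $t$. On $[0,\alpha_0]$ every factor is positive and decreasing, so $r\ge0$. Bernoulli's inequality gives

$$u(\alpha)=(\cos\alpha)^{j\bmod2}\prod_t\Big(1-\frac{\sin^2\alpha}{1-t^2}\Big)\le(\cos\alpha)^a ,$$

because $a=(j\bmod 2)+\sum_t2/(1-t^2)$.

By the differential equation, Sonine's function $u^2+u'^2/\Lambda$ is nonincreasing on $[0,\pi/2]$. Evaluating it at $\min(\alpha_0,\alpha_1)$, we find for $\alpha\in[\alpha_1,\pi/2]$ that

$$|u(\alpha)|\le\sqrt2\,\max(\cos\alpha_0,\cos\alpha_1)^a .$$

It remains to check that $-a\log\cos^2\alpha_i\ge c\omega$ for $i=0,1$. Let $\ell=j\log(1+d/j)$. If $j\ge d$, then $\ell\ge d\log2$. If $j<d$, then $\omega\le2\log D_j\le C\ell$. So $\omega\le C\ell$ in both cases.

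For $\alpha_0$, we use that $a\mapsto a\log(1+b/a)$ is increasing:

$$-a\log\cos^2\alpha_0\ge a\log\Big(1+\frac d{16a}\Big)\ge\frac\ell{16}.$$

For $\alpha_1$, write $\sin^2\alpha_1=e^{-2L/d}$, where $L=\log N+\omega\le\log D_j+3\omega/2$.

- If $j\ge d$, then $L/d\le\log(1+j/d)+C$ and $a\ge(j+d)^2/(4d)$. Hence $-a\log\cos^2\alpha_1\ge ae^{-2L/d}\ge cd$.
- If $j<d$, then $2L/d\le C\log(1+y)/y$ with $y=d/j$. The function
$$y\mapsto\frac{-\log\big(1-e^{-C\log(1+y)/y}\big)}{\log(1+y)}$$
is positive and continuous on $[1,\infty)$, and tends to $1$. Hence $-a\log\cos^2\alpha_1\ge c\ell$.

This proves (9). ∎

### 8.2 Concentration of the posterior variance

Drop the index $m$ and fix $L\ge1$. Let $P=\sum_{\mu_k>1/L}P_k$, whose rank is $N\le2Ln$. Let $\Sigma_\perp=P^\perp\Sigma$, with kernel $K_\perp$. Then $\operatorname{Tr}\Sigma_\perp\le2n$ and $\|\Sigma_\perp\|_{\rm op}\le1/L$. Put $g(x)=(P\Gamma P)(x,x)$.

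**Step 1. The tail acts as a ridge.** We have

$$\Gamma(x,x)=g(x)+2(P^\perp\Gamma)(x,x)-(P^\perp\Gamma P^\perp)(x,x).$$

By (2) and Cauchy–Schwarz,

$$\mathbb E\big|(P^\perp\Gamma)(x,x)-\operatorname{Tr}\Sigma_\perp\big|=\mathbb E\Big|\sum_iK_\perp(x,x_i)w_i(x)\Big|\le\big(mV_m\operatorname{Tr}\Sigma_\perp^2\big)^{1/2}\lesssim\frac n{\sqrt L}.$$

The operator $\Sigma_\perp-P^\perp\Gamma P^\perp$ is positive, with rank at most $n$ and norm at most $1/L$. Its diagonal is thus nonnegative, with mean at most $n/L$. Therefore

$$\mathbb E\big|\tau-\lambda-\operatorname{Tr}\Sigma_\perp-g(x)\big|\lesssim n/\sqrt L. \tag{10}$$

**Step 2. High frequencies of $g$.** Assume $N\ge1$, since otherwise $g=0$. Let $\mathcal S$ be the positive operator with kernel $P(x,y)^2$. For $\eta>0$, let $\Pi$ be its spectral projector onto the eigenvalues above $\eta N$. Since $\operatorname{Tr}\mathcal S^2=N^3\mathcal E$, the rank $D'$ of $\Pi$ is at most $N\mathcal E/\eta^2$.

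Let $M_u$ denote multiplication by $u$. Then

$$|\langle g,u\rangle|=|\operatorname{Tr}(\Gamma PM_uP)|\le\|\Gamma\|_F\,\|PM_uP\|_F=\|\Gamma\|_F\,\langle u,\mathcal Su\rangle^{1/2}.$$

Taking $u=(I-\Pi)g$ gives $\mathbb E\|(I-\Pi)g\|^2\le\eta N\,\mathbb E\operatorname{Tr}\Gamma^2\lesssim\eta Nn$.

**Step 3. Low frequencies of $g$.** The projector $\Pi$ is rotation invariant, so its kernel is bounded by $D'$. Hence $\|\Pi v\|^2\le D'\|v\|_{L^1}^2$.

By (3), deleting one sample changes $g$ by a function distributed as $(P\gamma_{m-1})^2/\tau_{m-1}$. The $L^1$ norm of this function is at most $\zeta_{m-1}$. The Efron–Stein inequality, applied to each coordinate of $\Pi g$, gives

$$\mathbb E\|\Pi g-\mathbb E\Pi g\|^2\le mD'\,\mathbb E\zeta_{m-1}^2\lesssim nN\mathcal E/\eta^2 .$$

**Step 4. Conclusion.** The function $\mathbb Eg$ is constant, by rotation invariance. Choose $\eta=\mathcal E^{1/3}$. Steps 2 and 3 and Lemma 1 give

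$$\operatorname{Var}g(x)\lesssim nN\mathcal E^{1/3}\lesssim n\big(N^{1-c}+Ne^{-cd}\big)\lesssim L\varepsilon n^2 .$$

Taking $L=\varepsilon^{-1/2}$ here and in (10) proves the first claim.

For the second, let $Y=z/\tau$ and $\delta\le1/2$. Outside an event of probability $O(\varepsilon/\delta)$ we have $|Y-1|\le2\delta$. Since $\mathbb EY^8\lesssim1$, it follows that $\mathbb E|Y-1|^4\lesssim\delta^4+(\varepsilon/\delta)^{1/2}$. Take $\delta=\sqrt\varepsilon/2$. ∎

## 9 Proof of Proposition 4

The statement is invariant under scaling, so let $\kappa=1$. The symbols $\gamma,\tau,\zeta$ and $Y=z_{m-1}/\tau$ refer here to $m-1$ samples. Set

$$g_k=\mathbb E\langle\Gamma_m\rangle_k,\qquad g_k^-=\mathbb E\langle\Gamma_{m-1}\rangle_k,\qquad\chi_k=(P_k\gamma)(x)/B_k .$$

Then $\mathbb E\chi_k=g_k^-$ and $\mathbb E\chi_k^2\le\mathbb E\|P_k\gamma\|^2/B_k=e_k^2$.

Take the trace of (2) against $P_k$, and use (3) for each $w_i$. This gives the exact identity

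$$g_k=\mu_k-\mu_k\,m\,\mathbb E[\chi_k/\tau].$$

Let $\theta=z_{m-1}/m$, so that $1\lesssim\theta\lesssim1$. The identity rearranges to

$$g_k=\frac{\mu_k\theta}{\mu_k+\theta}-\frac{\mu_k}{\mu_k+\theta}\Big(g_k^--g_k+\mathbb E[\chi_k(Y-1)]\Big).$$

Proposition 3 gives $|\mathbb E[\chi_k(Y-1)]|\lesssim\varepsilon e_k$. By (3) and Cauchy–Schwarz,

$$0\le g_k^--g_k=\frac1{B_k}\,\mathbb E\frac{\|P_k\gamma\|^2}\tau\le e_k\,(V_m/m)^{1/2}\lesssim\frac{e_k}{\sqrt n}.$$

Therefore

$$\Big|g_k-\frac{\mu_k\theta}{\mu_k+\theta}\Big|\lesssim\varepsilon q_ke_k. \tag{11}$$

Multiply by $B_k$ and sum. Since $\sum_kB_kq_k^2\le n$ and $\sum_kB_ke_k^2\lesssim n$, we get $|z_m-T(\theta)|\lesssim\varepsilon n$. On the other hand, $z_m=z_{m-1}-\mathbb E\zeta=n\theta+O(1)$. By (1), $|\theta-1|\lesssim\varepsilon$.

This proves the claim on $z_m$. It also gives $|\mu_k\theta/(\mu_k+\theta)-q_k|\lesssim\varepsilon q_k^2$, which with (11) proves the claim on $g_k$. ∎

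## 10 Proof of Proposition 1 and Theorem 1

In this section, constants depend only on $h$ unless indicated otherwise.

### 10.1 Proof of Proposition 1

We take $\lambda=0$ in Steps 1–4.

**Step 1. A reference kernel.** The Taylor coefficients of $h$ are comparable to those of $2-\sqrt{1-t}$. Every power $\langle x,y\rangle^j$ is positive semidefinite. Hence $\mu_k\asymp\bar\mu_k$ uniformly in $k$ and $d$, where the $\bar\mu_k$ are the eigenvalues of this reference kernel.

Let $J=\mathbb E\sqrt{1-\langle x,y\rangle}\in[1/2,1]$. Rodrigues' formula gives

$$\bar\mu_0=2-J,\qquad\bar\mu_1=\frac J{2d+1},\qquad\frac{\bar\mu_{k+1}}{\bar\mu_k}=\frac{k-1/2}{k+d+1/2}\quad(k\ge1).$$

Put $W_k=\sum_{j\ge k}B_j\bar\mu_j$, so $W_1=J$. For $k\ge1$, the following two identities are checked by telescoping:

$$\frac{B_k\bar\mu_k}{W_k}=\frac{2k+d-1}{k(2k+2d-1)},\qquad\sum_{j\ge k}\bar\mu_j=\frac{k+d-1/2}{d}\,\bar\mu_k. \tag{12}$$

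The first ratio lies between $\max\{1/(2k),1/(k+d)\}$ and $\min\{1/k,2/3\}$. In particular,

$$W_k/W_{k+1}\le\min(3,e^{2/k}),\qquad W_k\le d/(k+d-1). \tag{13}$$

Let $k(\theta)$ be the least $k\ge1$ with $\bar\mu_k\le\theta$. From $D_j\le(1+j/d)B_j$ and (12) we get, for $k=k(\theta)$,

$$\sum_{j<k}B_j\min(\bar\mu_j,\theta)\le6\Big(\frac1k+\frac1d\Big)W_k,\qquad\text{and hence}\qquad T(\theta)\asymp W_{k(\theta)}. \tag{14}$$

**Step 2. Assumption 1.** For $j,d\ge40$,

$$\bar\mu_j/\bar\mu_{j+1}\ge1+40/j\ge e^{20/j}\ge(W_j/W_{j+1})^{10}.$$

If $k'=k(u\theta)<k=k(\theta)$, then $\bar\mu_{k'}/\bar\mu_{k-1}\le u$. It follows that $W_{k'}/W_k\le3^{40}u^{1/10}$. Assumption 1 now follows from (14).

**Step 3. The size of $\Upsilon$.** Let $k=k(\kappa)$. By (12) and (14),

$$\kappa T'(\kappa)\le C\sum_{j<k}B_j\min(\bar\mu_j,\kappa)+C\,\frac{W_k}k\sum_{j\ge k}\frac{\bar\mu_j}{\bar\mu_k}\le C\Big(\frac1k+\frac1d\Big)T(\kappa).$$

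Also $n=T(\kappa)/\kappa\le h(1)/\bar\mu_k\le(Cd)^k$, so $1/k\le C\log d/\log n$. This gives the bound on $\Upsilon$.

Now fix $d$. The power $t^j$ contributes only to degrees $k\le j$ of the same parity as $j$. Thus $\mu_k/\bar\mu_k$ converges along each parity class.

Up to positive constants, $\bar\mu_k\sim k^{-d-1}$ and $B_k\sim k^{d-1}$. So as $\theta\to0$, the number of eigenvalues above $\theta$ is asymptotic to a multiple of $\theta^{-d/(d+1)}$, and $T(\theta)$ to a multiple of $\theta^{1/(d+1)}$. Since $T$ is concave, $\theta T'(\theta)/T(\theta)\to1/(d+1)$. Finally, $\kappa\to0$ as $n\to\infty$.

**Step 4. Assumption 2.** For $s\ge1$, write $e^{-s\arccos t}=\sum_jb_jt^j$. This function solves $(1-t^2)y''-ty'=s^2y$, so

$$b_0=e^{-\pi s/2},\qquad b_1=sb_0,\qquad b_{j+2}=\frac{j^2+s^2}{(j+1)(j+2)}\,b_j .$$

The product of $1+s^2/j^2$ over odd $j$ is $\cosh(\pi s/2)$. Over even $j\ge2$ it is $\sinh(\pi s/2)/(\pi s/2)$. Hence $b_j\le Cs(j+1)^{-3/2}$. Writing $\alpha_{ij}$ for the angle between $x_i$ and $x_j$, we obtain

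$$\mathbf K\succeq\frac cs\,\big(e^{-s\alpha_{ij}}\big)_{i,j\le n}.$$

Cut the sphere by a Poisson$(\pi s)$ number of independent uniform hyperplanes through the origin. Then $e^{-s\alpha_{ij}}$ is the probability that $x_i$ and $x_j$ share a cell. The 0–1 matrix of a partition dominates the diagonal matrix that marks its singletons. Averaging over the cuts gives

$$\mathbf K\succeq\frac cs\operatorname{diag}\Big(\big(1-\textstyle\sum_{j\ne i}e^{-s\alpha_{ij}}\big)_+\Big). \tag{15}$$

Let $p=\min(d,\lceil\log n\rceil+5)$ and $s_l=2^lp\,n^{1/p}$ for $l\ge0$. Let $l_i$ be the first $l$ with $\sum_{j\ne i}e^{-s_l\alpha_{ij}}\le1/2$. Averaging (15) over $s=s_l$, with weights $2^{-l-1}$, shows that we may take $\rho_i=c\,4^{-l_i}/s_0$.

Since $\mathbb P(\alpha_{12}\le r)\le r^p$ for all $r\ge 0$, we have $\mathbb Ee^{-s\alpha_{12}}\le p!/s^p$. Markov's inequality gives $\mathbb P(l_i>l)\le2\cdot2^{-lp}$. As $p\ge5$,

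$$(\mathbb E\rho_i^{-2})^{1/2}\le Cp\,n^{1/p}.$$

It remains to show $n\kappa\le Cn^{-1/p}$. If $p<d$, then $n^{1/p}\le e$ and $n\kappa\le h(1)$. If $p=d$, let $k=k(\kappa)$. By (12) and (14),

$$n\le CW_k/\bar\mu_k\le CkB_k\le Cd\,\big(e(k+d)/d\big)^d .$$

Then (13) gives $n\kappa\le CW_k\le Cd/(k+d)\le Cn^{-1/d}$. Thus $A'\le Cp\le C\log n$.

**Step 5. Positive ridge.** Adding $\lambda$ to $T$ preserves Assumption 1. Let $\kappa_0$ be the value of $\kappa$ at $\lambda=0$. Then $n\kappa\le\lambda+A(\kappa/\kappa_0)^{1/10}n\kappa_0$, which implies $n\kappa\le C(\lambda+n\kappa_0)$. So Assumption 2 holds with $\rho_i+\lambda$ in place of $\rho_i$. ∎

### 10.2 Proof of Theorem 1

The first display of the theorem follows from Theorem 2 and Proposition 1. So do (a) and (b): we have $1-\Upsilon\ge c$ by (1), $\kappa\le h(1)/n$, and $\mathscr V\to1/d$ for fixed $d$. The "if" half of (c) follows from (a).

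For the converse, it suffices to show $\liminf_{n}V>0$ for each fixed $d\ge2$. Constants may now depend on $d$, and $T$ and $V$ refer to $\lambda=0$. Let $F(\lambda)$ be the mean posterior variance at ridge $\lambda$:

$$F(\lambda)=\mathbb E\min_{w\in\mathbb R^n}\Big\{\Big\|K(\cdot,x)-\sum_iw_iK(\cdot,x_i)\Big\|_K^2+\lambda\sum_iw_i^2\Big\}.$$

We use three bounds.

- Inserting the interpolation weights gives $F(\lambda)\le F(0)+\lambda V$.
- Inserting the nearest-neighbour weights, and using $h(1)-h(\cos\alpha)\le C\alpha$, gives $F(0)\le Cn^{-1/d}$.
- Operator convexity of the inverse gives the bound of Opper and Vivarelli [OV99], $F(\lambda)\ge T(\lambda/n)$. For $\lambda\le n$ this is at least $c(\lambda/n)^{1/(d+1)}$, by the asymptotics in Step 3 above, which hold for all $d\ge2$.

Choose $\lambda=Mn^{-1/d}$ with $M$ a large constant. Then $F(\lambda)-F(0)\ge n^{-1/d}$ for large $n$, and so $V\ge1/M$. ∎
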